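\documentclass[11pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Periodic orbits in semiabelian varieties]{A short proof of the theorem of Bell and Ghioca on periodic orbits in semiabelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Phi$ be a dominant group endomorphism of a semiabelian variety $G$. Bell and Ghioca showed, in characteristic $0$, that each proper subvariety of $G$ is disjoint from the orbit of some periodic torsion point. We give a one-page proof, based on B\'ezout's theorem and a suitably chosen prime. It does not use the Manin--Mumford theorem, and it works in every characteristic. We then recover their results on periodic subvarieties and on primitive ideals of skew polynomial algebras.
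\end{abstract}

\maketitle

\section{Introduction}

\subsection{An overview of the results}
The purpose of this paper is to give a short and elementary proof of the main theorem of Bell and Ghioca \cite{BG19}, which is Theorem~\ref{thm:endomorphisms} below. We begin with the application for which that theorem was designed.

An ideal is \emph{primitive} if it is the annihilator of a simple left module. A prime ideal $P$ of a noetherian algebra $A$ over a field $k$ is \emph{rational} if the centre of the Goldie quotient ring of $A/P$ is algebraic over $k$. It is \emph{locally closed} if $\{P\}$ is locally closed in the Zariski topology of $\Spec(A)$. For an automorphism $\sigma$ of a ring $R$, we write $R[t;\sigma]$ and $R[t^{\pm1};\sigma]$ for the rings of polynomials and of Laurent polynomials over $R$ in which $tr=\sigma(r)t$ for $r\in R$.

\begin{theorem}[Bell--Ghioca]
\label{thm:primitive}
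Let $\sigma$ be a $k$-algebra automorphism of $R=k[x_1^{\pm1},\dots,x_d^{\pm1}]$, where $k$ is a field of characteristic $0$.
\begin{enumerate}
\item[(a)] The primitive ideals of $S=R[t;\sigma]$ are exactly its locally closed prime ideals.
\item[(b)] The primitive ideals of $T=R[t^{\pm1};\sigma]$ are exactly its rational prime ideals.
\end{enumerate}
\end{theorem}

\subsection{The ring theoretic background}
The model for Theorem~\ref{thm:primitive} is the theorem of Dixmier \cite{Dix77} and Moeglin \cite{Moe80} that the three notions above agree in the enveloping algebra of a finite-dimensional complex Lie algebra. For skew polynomial rings the question becomes a dynamical one. Let $X$ be an irreducible affine variety with an automorphism of infinite order, and form the skew polynomial ring over the coordinate ring of $X$. By a criterion of Leroy and Matczuk \cite{LM96}, this ring is primitive when one proper subvariety of $X$ contains \emph{some} iterate of every proper irreducible periodic subvariety. Its zero ideal is locally closed when one proper subvariety contains \emph{all} of these iterates. The difficulty is to pass from the first condition to the second. An example on $\bG_m^2$ was treated by Jordan \cite{Jor93} and by Brown, Carvalho and Matczuk \cite{BCM}.

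\subsection{The results on the dynamics of semiabelian varieties}
Throughout, a \emph{subvariety} is a Zariski closed subset, not necessarily irreducible, and the \emph{orbit} of a point $x$ under a self-map $\Phi$ is $\{\Phi^j(x):j\ge0\}$. In characteristic $0$, the next statement is \cite[Theorem~1.2]{BG19}.

\begin{theorem}
\label{thm:endomorphisms}
Let $\Phi$ be a dominant group endomorphism of a semiabelian variety $G$ over an algebraically closed field $K$ of any characteristic. Then for each proper subvariety $Y\subset G$ there is a periodic torsion point of $G$ whose orbit is disjoint from $Y$.
\end{theorem}

The idea is to count. An induction reduces us to the case where $G$ is a torus or an abelian variety and $\Phi$ is a root of an irreducible polynomial. By B\'ezout's theorem, $Y$ contains at most a proportion $C/p$ of the $p$-torsion points, with $C$ independent of the prime $p$. We then choose $p$ so that all eigenvalues of $\Phi$ are $C$-th powers modulo $p$. The cycles of $\Phi$ on the $p$-torsion have length at most $(p-1)/C$, and so there are too many of them for $Y$ to meet them all.

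Theorem~\ref{thm:endomorphisms} gives, in a few lines, the following sharper form of \cite[Theorem~1.3]{BG19}. There, alternative (A) asserts only that the proper irreducible periodic subvarieties lie in one proper subvariety.

\begin{theorem}
\label{thm:translations}
Let $\Phi$ be a dominant regular self-map of a semiabelian variety $G$ over an algebraically closed field. Then one of the following holds:
\begin{enumerate}
\item[(A)] $G$ has no proper irreducible periodic subvariety;
\item[(B)] for each proper subvariety $Y\subset G$ there is a proper irreducible periodic subvariety of $G$ none of whose iterates is contained in $Y$.
\end{enumerate}
\end{theorem}

\subsection{Connections with earlier work}
The proof in \cite{BG19} uses the Manin--Mumford theorem \cite{Lau84, Hin88} to replace $Y$ by a finite union of algebraic subgroups. It establishes invariance under iteration and under isogeny, applies Poincar\'e reducibility, and gives separate arguments for powers of $\bG_m$ and for powers of a simple abelian variety. None of these steps is needed here.

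We do keep two ideas of Bell and Ghioca. One is the passage to an invariant subgroup and its quotient \cite[Lemma~2.4]{BG19}, which we prove again. The other comes from their treatment of abelian varieties, where they reduce to an irreducible minimal polynomial and count $p$-torsion points for a completely split prime $p$. Their bound $p-1$ for the length of a cycle is too weak for tori. What is new is the gain of an arbitrary constant factor in this bound (Lemma~\ref{lem:prime}). It allows a standard degree estimate (Lemma~\ref{lem:count}) to replace the Manin--Mumford theorem, for tori and abelian varieties at once. For a reader who is willing to quote that theorem, Remark~\ref{rem:MM} gives a second proof, with no induction at all.

Periodic orbits avoiding a given subvariety can also be obtained from Hrushovski's twisted Lang--Weil estimate. This method is due to Fakhruddin \cite{Fak03}, and Xie \cite[Theorem~7.1]{Xie} extended it to all cohomologically hyperbolic maps. That class does not contain every $\Phi$ in Theorem~\ref{thm:endomorphisms}; for instance, it excludes unipotent automorphisms.

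We prove Theorems~\ref{thm:endomorphisms} and~\ref{thm:translations} in Section~\ref{sec:proofs}. Section~\ref{sec:rings}, which is not needed for them, deduces Theorem~\ref{thm:primitive}.

\section{Proofs of Theorems~\ref{thm:endomorphisms} and~\ref{thm:translations}}
\label{sec:proofs}

We write the group law additively, $[m]$ for multiplication by $m$, and $G[m]$ for the finite group of $K$-points killed by $[m]$. We start with two lemmas.

\begin{lemma}
\label{lem:count}
Let $G$ be a torus or an abelian variety over $K$, and let $Y\subset G$ be a proper subvariety. There is an integer $C\ge1$ such that, for every prime $p\ne\chr K$,
\[
\#(Y\cap G[p])\le \frac{C}{p}\,\#G[p].
\]
\end{lemma}

\begin{proof}
Let $g=\dim G$. If $G=\bG_m^g$, put $X=\bP^g$, $\cL=\mathcal O(1)$ and $q=p$. If $G$ is an abelian variety, put $X=G$, fix a symmetric very ample line bundle $\cL$, and put $q=p^2$. In both cases $\#G[p]=q^g$, and $[p]$ extends to a finite self-map of $X$ with $[p]^*\cL\cong\cL^{\otimes q}$ (see \cite[\S6]{Mum70} for abelian varieties). Embed $X$ in projective space by $\cL$.

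Let $V$ be an irreducible component of the closure of $Y$ in $X$, of dimension $e\le g-1$. Choose $e$ hyperplanes through the identity of $G$ which cut $[p](V)$ in a finite set. Their pullbacks under $[p]$ are divisors in $|\cL^{\otimes q}|$ which cut $V$ in a finite set containing $V\cap G[p]$. By B\'ezout's theorem this set has at most $q^e\deg V\le \deg V\cdot\#G[p]/p$ points. So any $C\ge\sum_V\deg V$ will do.
\end{proof}

\begin{lemma}
\label{lem:prime}
Let $f\in\Z[t]$ be monic and irreducible with $f(0)\ne0$, and let $C\ge1$ be an integer. There are infinitely many primes $p\equiv1\pmod C$ such that $f$ divides $t^{(p-1)/C}-1$ in $\F_p[t]$.
\end{lemma}

\begin{proof}
Infinitely many primes split completely in the splitting field $E$ of $(t^C-1)f(t^C)$ over $\Q$. Let $p$ be any of them not dividing $C\,f(0)\operatorname{disc}(f)$, and reduce modulo a prime of $E$ above $p$; the residue field is $\F_p$. The $C$-th roots of unity remain distinct, so $C$ divides $p-1$. The roots of $f$ reduce to distinct nonzero $C$-th powers in $\F_p$, and these are roots of $t^{(p-1)/C}-1$.
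\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endomorphisms}]
Since $\Phi(G[m])\subseteq G[m]$, the orbit of a torsion point is finite and contains a periodic torsion point. So it suffices to find a torsion point whose orbit avoids $Y$. We argue by induction on $\dim G$, the case $G=0$ being trivial.

\smallskip
\noindent\textbf{Case 1.} \emph{There is a semiabelian subvariety $H\ne0,G$ with $\Phi(H)\subseteq H$.}

As $\Phi$ is surjective with finite kernel, it induces dominant endomorphisms of $H$ and of $G/H$. The quotient map $G\to G/H$ is open, so the cosets of $H$ contained in $Y$ form a proper subvariety of $G/H$. By induction, the orbit of some torsion point of $G/H$ avoids this subvariety. Since $H$ is divisible, that point lifts to a torsion point $y\in G$. Thus none of the finitely many cosets $\Phi^j(y)+H$ lies in $Y$, and so
\[
Y'=\bigcup_{j\ge0}H\cap\bigl(Y-\Phi^j(y)\bigr)
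\]
is a proper subvariety of $H$. By induction again, the orbit of some torsion point $h\in H$ avoids $Y'$. Then $\Phi^j(y+h)=\Phi^j(y)+\Phi^j(h)\notin Y$ for all $j\ge0$.

\smallskip
\noindent\textbf{Case 2.} \emph{There is no such $H$.}

The maximal subtorus of $G$ is mapped into itself by $\Phi$, so $G$ is a torus or an abelian variety. The characteristic polynomial of $\Phi$ is a monic polynomial in $\Z[t]$ which kills $\Phi$ (see \cite[\S19]{Mum70} for abelian varieties). Hence it has a monic irreducible factor $f$ such that $f(\Phi)$ is not surjective. The image of $f(\Phi)$ is a semiabelian subvariety mapped into itself by $\Phi$, so $f(\Phi)=0$. Also $f(0)\ne0$, because $\Phi\ne0$.

Take $C$ from Lemma~\ref{lem:count}, and then a prime $p\ne\chr K$ from Lemma~\ref{lem:prime}. Then $\Phi^{(p-1)/C}$ is the identity on the $\F_p$-vector space $G[p]$. So $\Phi$ permutes $G[p]$, and the number of its cycles is at least
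\[
\frac{C}{p-1}\,\#G[p]>\#(Y\cap G[p]).
\]
One of these cycles is therefore disjoint from $Y$.
\end{proof}

The case of an arbitrary regular self-map follows by translating a single periodic subvariety.

\begin{proof}[Proof of Theorem~\ref{thm:translations}]
The map $\Phi$ is a dominant group endomorphism $\Phi_0$ followed by a translation (see \cite[Fact~2.1]{GS19}). Suppose that $W$ is a proper irreducible periodic subvariety, and let $Y\subset G$ be a proper subvariety. Choose a finite set $F$ meeting every iterate of $W$. By Theorem~\ref{thm:endomorphisms}, there is a $\Phi_0$-periodic point $x$ whose $\Phi_0$-orbit avoids $\bigcup_{w\in F}(Y-w)$. We have
\[
\Phi^j(x+W)=\Phi_0^j(x)+\Phi^j(W)\qquad(j\ge0).
\]
So $x+W$ is periodic, and its $j$-th iterate contains a point $\Phi_0^j(x)+w$ with $w\in F$, which is not in $Y$.
\end{proof}

\begin{remark}
\label{rem:MM}
Here is a second proof of Theorem~\ref{thm:endomorphisms} in characteristic $0$, which is not used elsewhere. By the Manin--Mumford theorem \cite{Hin88}, the torsion points of $Y$ lie in finitely many proper algebraic subgroups $H_1,\dots,H_s$ of $G$. For a large prime $N$, the map $[N]-\Phi$ is an isogeny. Let $\Gamma$ be its kernel.

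We claim that each $\Gamma\cap H_i$ has index greater than $s$ in $\Gamma$. Suppose the index is $m\le s$, and let $\pi_i\colon G\to G/H_i$ be the quotient map. Then $m\pi_i$ kills $\Gamma$, so $m\pi_i=Nw-w\circ\Phi$ for some nonzero $w$ in the lattice $\Hom(G,G/H_i)$. For a fixed norm on this lattice, the left side is bounded independently of $N$, while the right side has norm at least $(N-c)\|w\|$ for a constant $c$. This is impossible for large $N$.

Hence some $x\in\Gamma$ lies in no $H_i$. For $N>\#\ker\Phi$, the map $[N]=\Phi$ is injective on $\Gamma$. So $x$ is periodic, and every $\Phi^j(x)=N^jx$ generates the same cyclic group as $x$. These torsion points lie in no $H_i$, and so they avoid $Y$.

The equation $\Phi(x)=Nx$ is suggested by the eigenvectors modulo $p$ which \cite{BG19} uses for tori, and by the equation $\Phi(x)=\mathrm{Frob}(x)$ in \cite{Fak03}.
\end{remark}

\section{Proof of Theorem~\ref{thm:primitive}}
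\label{sec:rings}

We follow the general plan of \cite[Section~3]{BG19}. Let $K$ be an algebraic closure of $k$, and let $\phi$ be the automorphism of the variety $\bG_m^d$ with $\sigma(r)=r\circ\phi$. Let $A$ denote either $S$ or $T$. We use three facts from ring theory.
\begin{enumerate}
\item[(i)] The algebra $A$ is noetherian and satisfies the Nullstellensatz. Hence its locally closed primes are primitive and its primitive ideals are rational (\cite[Chapter~9]{MR01}, \cite[II.7.15]{BrG02}).
\item[(ii)] If $P$ is a prime of $A$ with $t\notin P$, then $I=P\cap R$ is the intersection of a finite $\sigma$-orbit of primes of $R$. If $\sigma$ has infinite order on $R/I$, then $P=IA$ (\cite[\S10.6]{MR01}, \cite[Theorem~4.3]{Irv79}).
\item[(iii)] If $B$ is commutative noetherian and $B[t;\sigma]$ is primitive, then there is $a\in B$ such that the products $N_m(a)=a\sigma(a)\cdots\sigma^{m-1}(a)$ are all nonzero and every nonzero $\sigma$-stable ideal of $B$ contains one of them \cite[Theorem~3.10]{LM96}.
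\end{enumerate}

Call an automorphism of an irreducible $K$-variety \emph{transitive} if none of its positive iterates fixes a nonconstant rational function. The first lemma, and the use of unit equations to prove it, come from \cite[Lemma~3.1]{BG19}. We apply the following theorem of Evertse and Zannier \cite{EZ08}. Let $L/K$ be a transcendental field extension, and let $K^*\subseteq U\subseteq L^*$ be a group with $U/K^*$ of finite rank. For $r\ge2$, the solutions in $U^r$ of $u_1+\dots+u_r=1$ without vanishing subsums lie in finitely many cosets of $(K^*)^r$. In particular, only finitely many solutions have $K$-linearly independent coordinates, since such a solution is the only one in its coset.

\begin{lemma}
\label{lem:coset}
Let $\psi$ be an automorphism of the variety $\bG_m^d$ over $K$, and let $X$ be an irreducible subvariety with $\psi(X)=X$. If $\psi|_X$ is transitive, then $X$ is a coset of a subtorus.
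\end{lemma}

\begin{proof}
Let $U\subset K(X)^*$ be generated by $K^*$ and the coordinate functions. It is stable under $\psi^*$, since the units on $\bG_m^d$ are the nonzero scalar multiples of characters. Let $X'$ be the smallest coset of a subtorus containing $X$. Then $K[X']$ has a basis of characters whose restrictions to $X$ are pairwise nonproportional. If $X\ne X'$, these restrictions are linearly dependent. A shortest relation among them gives $u_1+\dots+u_r=1$, with $u_1,\dots,u_r\in U$ nonconstant and linearly independent. There are only finitely many such $r$-tuples, and $\psi^*$ permutes them. So an iterate of $\psi$ fixes $u_1$, a contradiction.
\end{proof}

The next lemma is a special case of the theorem of Ghioca and Satriano \cite{GS19}. We include a direct proof.

\begin{lemma}
\label{lem:dense}
If $\psi$ is a transitive automorphism of the variety $\bG_m^e$ over $K$, then $\{\psi^j(x):j\in\Z\}$ is Zariski dense for some point $x$.
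\end{lemma}

\begin{proof}
Let $D\subset K^*$ be the group generated by the coordinates of $\psi(1,\dots,1)$. Since $K^*$ has infinite rank, there is a point $x$ at which no nontrivial character takes a value in $D$. Let $Z$ be the closure of $\{\psi^j(x):j\in\Z\}$, let $Z_1$ be a component of $Z$ through $x$, and choose $l\ge1$ with $\psi^l(Z_1)=Z_1$. For each $m\ge1$, the closure of $\{\psi^{lmj}(x):j\in\Z\}$ lies in $Z_1$ and has the same dimension as $Z$, so it equals $Z_1$. Hence $\psi^l|_{Z_1}$ is transitive, and $Z_1$ is a coset by Lemma~\ref{lem:coset}.

If $Z_1\ne\bG_m^e$, then a nontrivial character $\chi$ is constant on $Z_1$. The function $(\chi\circ\psi^l)/\chi$ is a character times an element of $D$, and it equals $1$ at $x$. By the choice of $x$ it is identically $1$, which contradicts the transitivity of $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
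By (i), it suffices to take a rational prime $P$ of $A$ and to prove two things: if $A=S$ and $P$ is primitive, then $P$ is locally closed; and if $A=T$, then $P$ is primitive. Put $I=P\cap R$ and $B=R/I$.

Suppose first that $t\in P$, or that $\sigma$ has finite order $m$ on $B$. Then $A/P$ is a finite module over a finitely generated central subalgebra, namely $A/P$ itself in the first case, and the image of $B^\sigma[t^m]$ or $B^\sigma[t^{\pm m}]$ in the second. This subalgebra is algebraic over $k$, so the prime ring $A/P$ is finite-dimensional. Thus $P$ is maximal, and we are done.

By (ii), we may now assume that $P=IA$, that $B$ is reduced, and that $\sigma$ has infinite order on $B$. The components of the zero set of $I$ in $\bG_m^d(K)$ form a single orbit under the group generated by $\phi$ and $\Gal(K/k)$. Let $X$ be one of them. An element of $B$ which vanishes on every $\phi^j(X)$ is then zero. Also $e=\dim X\ge1$, since a reduced finite-dimensional commutative algebra has only finitely many automorphisms. Choose $n\ge1$ such that $\phi^n$ maps each component to itself, and put $\psi=\phi^n|_X$.

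Let $F$ be the total quotient ring of $B$. Its fixed ring $F^\sigma$ is central in the Goldie quotient ring of $A/P$, so it is algebraic over $k$. For $m\ge1$, the ring $F^{\sigma^m}$ is integral over $F^\sigma$, and therefore $(F\otimes_kK)^{\sigma^m}=F^{\sigma^m}\otimes_kK$ is algebraic over $K$. Since $F\otimes_kK$ is the product of the function fields of the components, $\psi$ is transitive. By Lemma~\ref{lem:coset}, $X\cong\bG_m^e$.

\smallskip
(a) Let $A=S$, let $P$ be primitive, and take $a\in B$ as in (iii). Let $Y$ be the zero set of $N_n(a)$ on $X$. Then $Y\ne X$. Indeed, otherwise $a$ would vanish on some $\phi^i(X)$, so $N_n(a)$ would vanish on every $\phi^j(X)$ and be zero.

Suppose that $B$ has a nonzero proper $\sigma$-stable ideal. Its zero set meets $X$ in a nonempty proper $\psi$-stable subvariety, whose components are periodic. By Theorem~\ref{thm:translations}, there is a proper irreducible $\psi$-periodic subvariety $W\subset X$ with no $\psi$-iterate contained in $Y$. This means that no $\sigma^j(a)$ with $j\ge0$ lies in the prime ideal $\fq\subset B$ of functions vanishing on $W$. The prime $\fq$ is not minimal and has a finite $\sigma$-orbit. The intersection of this orbit is thus a nonzero $\sigma$-stable ideal containing no $N_m(a)$, contrary to (iii).

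So $B$ has no such ideal. By (ii), every prime $Q\supseteq P$ with $t\notin Q$ then satisfies $Q\cap R=I$, and hence $Q=P$. Therefore $P$ is locally closed.

\smallskip
(b) Let $A=T$. We use the induced module from Jordan's criterion \cite{Jor93}. Take $x\in X$ as in Lemma~\ref{lem:dense}, and let $\fm\subset B$ be its maximal ideal. Then $\bigcap_{j\in\Z}\sigma^j(\fm)=0$. Since $e\ge1$, this intersection is not a finite one, so the ideals $\sigma^j(\fm)$ are distinct. Hence
\[
M=(T/P)\otimes_BB/\fm=\bigoplus_{j\in\Z}t^j\otimes B/\fm
\]
is a direct sum of pairwise nonisomorphic simple $B$-modules, which the powers of $t$ permute transitively. So $M$ is a simple $T$-module. Its annihilator is a prime ideal meeting $R$ in $I$, and by (ii) it equals $P$.
\end{proof}

\end{document}
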